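\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{remark}{{\bf Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\herm}{{\sf H}}
\newcommand{\transp}{{\sf T}}
\newcommand{\fro}{{\sf F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Xm}{\mathbf{X}}

\title{A Short Proof of the Scaling Law for Activity Detection in Massive MIMO Systems}
\author{Claude}
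\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the recovery guarantee behind covariance-based
\emph{activity detection} (AD). Haghighatshoar, Jung and Caire showed that, with
random unit-magnitude pilots of length $D_c$, \emph{non-negative least squares}
(NNLS) stably recovers the channel strengths of $s$ active users out of $K_c$
once $D_c^2\gtrsim s\log^2(eK_c/s)$. Their proof and its later versions rest on
a restricted isometry theorem for matrices with independent heavy-tailed columns.
We give a short proof from first principles. It consists of one exponential
moment, one union bound over integer vectors, a summation by parts and an
averaging step, and it needs neither nets nor chaining. The error bound has
small explicit constants, and the failure probability is exponentially small in
$D_c$. For $s\ge D_c/9$ we obtain the original inequality as printed. For
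smaller $s$ we obtain it with the term $\sqrt{D_c/s}$ found in the later
versions, and we show that it is false without this term.
\end{abstract}

\section{Introduction}
A \emph{Base Station} (BS) serving many sporadically transmitting devices has to
find out, from one block of $D_c$ pilot symbols, which of its $K_c$ users are
active. With many antennas, the BS can estimate the covariance matrix of the
received signal, which has about $D_c^2$ entries, and fit the channel strengths
of the users to it by NNLS. The main theorem of Haghighatshoar, Jung and Caire
\cite[Theorem 4]{HJC} bounds the error of this estimator, uniformly over all
activity patterns, at any sparsity level $s$ with
$s\log^2(eK_c/s)\lesssim D_c^2$. The number of active users may thus be almost
quadratic in the pilot length.

The argument in \cite{HJC} is a sequence of reductions. The NNLS bound is derived
from a robust null space property \cite{KJ}, \cite[Theorem 4.25]{FR}, and this
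from the \emph{restricted isometry property} (RIP) \cite[Theorem 6.13]{FR}. The
RIP is then quoted from the theory of matrices with independent heavy-tailed
columns \cite{ALPT,GLPT}. The difficulty lies in this last result, whose proof
decouples the Gram matrix, splits a sparse vector into blocks of geometrically
growing size, and uses a separate net at each scale. The subsequent treatments of
spherical and sub-Gaussian pilots \cite{FJ,FHJC,JJ} also import the RIP from
\cite{ALPT}; see \cite{WLWY} for finite alphabets and several cells. Recent
deviation bounds for matrices with independent normalized columns \cite{PV,DHUW}
apply to general sets and rely on generic chaining. We know of no earlier proof
of the scaling law that avoids a multi-scale approximation of one of these kinds.

In this paper, we replace the whole sequence by a direct argument in two moves.
{\bf i})\,For an \emph{integer} vector of bounded $\ell_1$-norm, we add up the
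corresponding columns one at a time, largest coefficient first. Every initial
segment is again such an integer vector, so one union bound controls all
segments, and summation by parts combines them.
{\bf ii})\,The lifted pilots all have the same norm, so the distortion is a
quadratic form with zero diagonal. Averaging then carries the estimate from
integer vectors to \emph{all} real vectors, sparse or not. The NNLS bound follows
in a few lines, and no result from the cited papers is used.

Several of the ideas are borrowed. The averaging is Maurey's empirical method, in
the form used by Oliveira \cite[Lemma 5.1]{Oli} and by Lecu\'e and Mendelson
\cite{LM} to pass from sparse to general vectors. Random rounding to a lattice
was used for random matrices by Livshyts \cite{Liv}. Ordering coefficients by
size, and bounding cross terms by a multiple of the norm being estimated, go back
to \cite{Bou,ALPT}. Control of the $\ell_1$-norm through non-negativity comes
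from \cite{KJ,HJC}. Lemma~\ref{lem:mom} is a weak form of the Hanson--Wright
inequality, which we prove by the usual decoupling \cite{RV}. Our contribution is
step {\bf i}), together with the observation that Maurey's samples are exactly
the vectors it covers.

\subsection{Notation}
Vectors and matrices are set in boldface, $\mathbf{e}_k$ is the $k$-th standard
basis vector, and $\Id$ is the identity of size $D_c$. We write
$[n]=\{1,\dots,n\}$ and $\log_+x=\max\{\log x,0\}$, with natural logarithms.
Hermitian matrices form a real Euclidean space with inner product
$\langle\Xm,\Um\rangle=\tr(\Xm\Um)$ and norm $\|\cdot\|_\fro$. For
$\gam\in\R_+^{K_c}$, the sum of all but the $s$ largest entries is
$\sigma_s(\gam)_1$.

\section{Problem Formulation}
\subsection{Signal Model}
User $k\in[K_c]$ has a pilot $\av_k\in\C^{D_c}$ and a channel strength
$\gamma_k^\circ\ge0$, which is zero if the user is inactive. The $M$ antennas of
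the BS observe independent vectors with distribution $\mathcal{CN}(0,\Sig)$, where
\[
 \Sig=\mathcal{A}(\gam^\circ)+\sigma^2\Id,\qquad
 \mathcal{A}(\vv):=\sum_{k=1}^{K_c}v_k\,\av_k\av_k^\herm .
\]
From their sample covariance $\widehat\Sig$, the BS computes an NNLS estimate
\begin{equation}\label{eq:nnls}
 \gam^*\in\operatorname*{arg\,min}_{\gam\in\R_+^{K_c}}
 \big\|\widehat\Sig-\mathcal{A}(\gam)-\sigma^2\Id\big\|_\fro .
\end{equation}
The perturbation is
$\dv=\operatorname{vec}(\widehat\Sig-\mathcal{A}(\gam^\circ)-\sigma^2\Id)$. The
guarantee below holds for an arbitrary matrix $\widehat\Sig$, so only the pilots
are treated as random.

\subsection{Pilot Model}
We assume that the entries $a_{k,i}$ of the pilots are independent, with
\begin{equation}\label{eq:model}
 |a_{k,i}|=1,\qquad \E\,a_{k,i}=0 .
\end{equation}
This covers random signs, QPSK symbols and uniform phases. The zero mean is
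implicit in \cite{HJC}, where $\av_k\av_k^\herm$ is centered by subtracting
$\Id$. It cannot simply be omitted, since all pilots could then coincide. Put
\[
 m=D_c(D_c-1),\qquad \Xm_k=\frac{\av_k\av_k^\herm-\Id}{\sqrt m},\qquad
 \Phi\vv=\sum_{k=1}^{K_c}v_k\Xm_k .
\]
The $\Xm_k$ are independent, centered and Hermitian, with zero diagonal and
$\|\Xm_k\|_\fro=1$. Separating the off-diagonal and diagonal entries gives
\begin{equation}\label{eq:split}
 \|\mathcal{A}(\vv)\|_\fro^2=m\|\Phi\vv\|_\fro^2+D_c\Big(\sum_kv_k\Big)^2,
 \qquad \vv\in\R^{K_c}.
\end{equation}

\section{Recovery Guarantee for Activity Detection}
\subsection{Non-Negative Least Squares}
We prove the following result, in which $c'=1500^2$ is not optimized.

\begin{theorem}\label{thm:main}
Let the pilots satisfy \eqref{eq:model}. Let $s\in[K_c]$ and $\delta\in(0,1)$, and
suppose that
\begin{equation}\label{eq:cond}
 D_c(D_c-1)\ge c'\delta^{-2}s\log^2(eK_c/s).
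\end{equation}
Then, with probability at least $1-e^{-\sqrt m/100}$, the following holds for all
$\gam^\circ\in\R_+^{K_c}$, all $\widehat\Sig$, every minimizer $\gam^*$ in
\eqref{eq:nnls} and all $p\in[1,2]$:
\begin{equation}\label{eq:main}
 \|\gam^\circ-\gam^*\|_p\le\frac{2}{1-\delta}\left[
 \frac{\sigma_s(\gam^\circ)_1}{s^{1-\frac1p}}
 +\frac{1}{s^{\frac12-\frac1p}}
 \left(\sqrt{\frac{D_c}{s}}+\frac{3\sqrt{D_c}}{\sqrt{D_c-1}}\right)
 \frac{\|\dv\|_2}{D_c}\right].
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:main}. Under the same condition
\eqref{eq:cond}, the bound printed in \cite[Theorem 4]{HJC} is\footnote{The term
$\sigma^2\Id$ is left out of $\dv$ in that statement, and is included when
$\|\dv\|_2$ is evaluated just after it.}
\begin{equation}\label{eq:printed}
 \|\gam^\circ-\gam^*\|_p\le\frac{2C}{s^{1-\frac1p}}\,\sigma_s(\gam^\circ)_1
 +\frac{2D}{s^{\frac12-\frac1p}}
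 \left(1+\frac{\lambda\tau'\sqrt{D_c}}{\sqrt{D_c-1}}\right)\frac{\|\dv\|_2}{D_c},
\end{equation}
where $C,D,\tau'$ depend only on $\delta$ and $\lambda$ is universal. For
$s\ge D_c/9$, which includes the regime $s\gg D_c$ that the scaling law concerns,
\eqref{eq:main} gives \eqref{eq:printed} with
\[
 C=\frac1{1-\delta},\qquad D=\frac3{1-\delta},\qquad \lambda=\tau'=1 .
\]
These values of $C,D,\tau'$ are smaller than those in \cite{HJC}. At $\delta=1/2$
they are $2,6,1$, compared with about $8.6,11.3,1.5$. The restrictions $K_c\ge16$
and $8/K_c\le\delta<4/\sqrt{41}$ made there are not needed. By \eqref{eq:cond},
our failure probability is at most $e^{-15/\delta}$, which is below the value
$2^{-9}\delta$ obtained there.

\begin{remark}\label{rem:small}
When $s/D_c\to0$, inequality \eqref{eq:printed} is false for every choice of the
constants. Appendix~\ref{app:ex} gives counterexamples for all $p\in[1,2]$. The
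cause is that the vector $\operatorname{vec}(\Id)/D_c$, whose norm is
$D_c^{-1/2}$, enters the derivation in \cite{HJC} with norm $D_c^{-1}$. The later
statements \cite[Theorem 3]{FHJC} and \cite[Theorem 2]{JJ} contain the term
$\sqrt{D_c/s}$, as \eqref{eq:main} does. \hfill$\lozenge$
\end{remark}

The scaling law follows as in \cite{HJC}. A vector
$\mathbf{y}\sim\mathcal{CN}(0,\Sig)$ satisfies
$\E\|\mathbf{y}\|_2^4=(\tr\Sig)^2+\|\Sig\|_\fro^2$. Hence, for fixed pilots,
$\E\|\dv\|_2^2=(\tr\Sig)^2/M$, where $\tr\Sig=D_c(\sigma^2+\|\gam^\circ\|_1)$. If
at most $s$ users are active and $s\ge D_c/9$, then on the event of
Theorem~\ref{thm:main} with $\delta=1/2$,
\[
 \big(\E\|\gam^\circ-\gam^*\|_2^2\big)^{1/2}
 \le30\left(\frac{\sigma^2}{\sqrt M}+\sqrt{\frac sM}\,\|\gam^\circ\|_2\right).
\]

\subsection{Near-Isometry of the Lifted Pilots}
Apart from independence and normalization, we need only one property of the
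matrices $\Xm_k$.

\begin{lemma}\label{lem:mom}
Under \eqref{eq:model}, every fixed Hermitian $\Um$ with $\|\Um\|_\fro\le1$
satisfies $\E\exp\big(\sqrt m\,|\langle\Xm_k,\Um\rangle|/6\big)\le e$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mom}.
\end{IEEEproof}

The next estimate takes the place of both the RIP and the null space property.

\begin{theorem}\label{thm:iso}
Let $\Xm_1,\dots,\Xm_K$ be independent random unit vectors in a real Euclidean
space, and put $\Phi\vv=\sum_kv_k\Xm_k$. Suppose that, for some $\beta>0$,
\begin{equation}\label{eq:psi}
 \E\exp\big(|\langle\Xm_k,\Um\rangle|/\beta\big)\le e
 \qquad\text{for all $k$ and all fixed $\Um$ with }\|\Um\|\le1 .
\end{equation}
Let $n\ge2$ be an integer and $u\ge0$, and assume that
\[
 B:=\beta\Big(u+\sqrt n\,\big(6+\log_+(K/n)\big)\Big)\le\tfrac12 .
\]
Then, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:iso}
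 \Big|\|\Phi\vv\|^2-\|\vv\|_2^2\Big|
 \le4B\left(\|\vv\|_2^2+\frac{\|\vv\|_1^2}{n-1}\right)
 \qquad\text{for all }\vv\in\R^K .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:iso}.
\end{IEEEproof}

\begin{remark}
For $n=s+1$ and $s$-sparse $\vv$, the right side of \eqref{eq:iso} is at most
$8B\|\vv\|_2^2$. Thus Theorem~\ref{thm:iso} also reproves the RIP of \cite{ALPT}
for sub-exponential columns of equal norm. \hfill$\lozenge$
\end{remark}

\section{Conclusion}
We gave a self-contained proof of the NNLS guarantee that underlies the almost
quadratic scaling law for AD. Sorted integer vectors can be handled by a single
union bound because their family is closed under truncation, and averaging extends
the estimate to all vectors. The factor $\log^2(eK_c/s)$ is the square of the
logarithmic cost, in that union bound, of naming one more user.

\appendices
\section{Proofs of the Results}

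\subsection{Proof of Lemma~\ref{lem:mom}}\label{app:mom}
We drop the index $k$. A centered real random variable $Y$ with $|Y|\le c$
satisfies $\E e^Y\le\cosh c\le e^{c^2/2}$. Applying this to the independent
variables $\re(\bar a_iw_i)$ gives
\begin{equation}\label{eq:hoef}
 \E\exp(\re\av^\herm\wv)\le\exp(\|\wv\|_2^2/2),\qquad\wv\in\C^{D_c}.
\end{equation}
So if $\eta=\re\av^\herm\wv$ with $\|\wv\|_2\le1$, and $g$ is an independent
standard real Gaussian variable, then
\begin{equation}\label{eq:sq}
 \E e^{2\eta^2/9}=\E e^{2g\eta/3}\le\E e^{2g^2/9}=3/\sqrt5 .
\end{equation}

Let $Q=\sqrt m\,\langle\Xm,\Um\rangle=\sum_{i\ne j}\bar a_iU_{ij}a_j$, which is
real. It is the average of $4Q_{\mathcal I}$ over all subsets
$\mathcal I\subseteq[D_c]$, where
\[
 Q_{\mathcal I}=\re\sum_{i\in\mathcal I}\bar a_iy_i,\qquad
 y_i=\sum_{j\notin\mathcal I}U_{ij}a_j .
\]
Fix $\mathcal I$ and put $q_i=\sum_{j\notin\mathcal I}|U_{ij}|^2$. Each of
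$\re y_i$ and $\im y_i$ has the form $\sqrt{q_i}\,\eta$ with $\eta$ as in
\eqref{eq:sq}, and $2\sum_{i\in\mathcal I}q_i\le1$ because $\Um$ is Hermitian.
Hence $\sum_{i\in\mathcal I}|y_i|^2$ is a convex combination of such variables
$\eta^2$, where $\eta=0$ is allowed. We use \eqref{eq:hoef} conditionally on
$(a_j)_{j\notin\mathcal I}$, and then convexity and \eqref{eq:sq}:
\[
 \E e^{\pm4Q_{\mathcal I}/6}
 \le\E\exp\Big(\frac29\sum_{i\in\mathcal I}|y_i|^2\Big)\le\frac3{\sqrt5}.
\]
By convexity again, $\E e^{\pm Q/6}\le3/\sqrt5$. Therefore
$\E e^{|Q|/6}\le6/\sqrt5<e$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:iso}}\label{app:iso}
Since the $\Xm_k$ are unit vectors,
\[
 F(\vv):=\|\Phi\vv\|^2-\|\vv\|_2^2=\sum_{k\ne l}v_kv_l\langle\Xm_k,\Xm_l\rangle .
\]
Let $\mathcal Z=\{\zv\in\mathbb Z^K:0<\|\zv\|_1\le n\}$. List the support of
$\zv\in\mathcal Z$ as $k_1,\dots,k_t$ so that $w_j:=|z_{k_j}|$ is non-increasing,
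with ties broken by the smaller index. Define $\Sm_0=0$ and, for $j\in[t]$,
\[
 \Sm_j=\sum_{i\le j}z_{k_i}\Xm_{k_i},\qquad
 \xi_j=\frac{|\langle\Xm_{k_j},\Sm_{j-1}\rangle|}{\|\Sm_{j-1}\|},
\]
with $\xi_j=0$ if $\Sm_{j-1}=0$.

\smallskip
\noindent{\bf 1})\,\emph{Union bound.}
Put $b_j=3+\log_+(K/n)+2\log(n/j)$ for $j\in[n]$. Since
$\sum_{j\le n}\log^2(n/j)\le\int_0^n\log^2(n/x)\,dx=2n$, the triangle inequality
gives
\begin{equation}\label{eq:b}
 \|\mathbf b\|_2\le\sqrt n\,\big(6+\log_+(K/n)\big).
\end{equation}
Choosing signs, support and magnitudes, we see that the number of
$\zv\in\mathcal Z$ with exactly $t$ nonzero entries is
\[
 2^t\binom Kt\binom nt\le\prod_{j\le t}\frac{2Kn}{j^2}\le e^{b_1+\dots+b_t-2t}.
\]
For a fixed such $\zv$, the vector $\Xm_{k_j}$ is independent of
$(\Sm_{j-1},\xi_1,\dots,\xi_{j-1})$. Successive conditioning and \eqref{eq:psi}
give $\E e^{(\xi_1+\dots+\xi_t)/\beta}\le e^t$. By Markov's inequality,
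\begin{equation}\label{eq:event}
 \xi_1+\dots+\xi_t\le\beta(u+b_1+\dots+b_t)
\end{equation}
fails with probability at most $e^{t-u-b_1-\dots-b_t}$. So \eqref{eq:event} holds
for all $\zv\in\mathcal Z$, except with probability at most
$\sum_{t\ge1}e^{-u-t}\le e^{-u}$. From now on we fix vectors $\Xm_k$ for which it
does.

\smallskip
\noindent{\bf 2})\,\emph{Integer vectors.}
Let $\zv\in\mathcal Z$ and $r\in[t]$. Keeping only the entries $k_1,\dots,k_r$ of
$\zv$ produces another element of $\mathcal Z$, with the same $\xi_1,\dots,\xi_r$.
Hence \eqref{eq:event} also holds with $r$ in place of $t$. Multiply that
inequality by $w_r-w_{r+1}\ge0$, where $w_{t+1}=0$, and sum over $r$. With the
Cauchy--Schwarz inequality and \eqref{eq:b}, this yields
\[
 \sum_{j\le t}w_j\xi_j\le\beta\Big(uw_1+\sum_{j\le t}w_jb_j\Big)\le B\|\zv\|_2 .
\]
Let $R=\max_{j\le t}\|\Sm_j\|$. Summing the identities
$\|\Sm_j\|^2-\|\Sm_{j-1}\|^2=w_j^2\pm2w_j\xi_j\|\Sm_{j-1}\|$, we get
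\[
 \Big|\|\Sm_r\|^2-\sum_{j\le r}w_j^2\Big|\le2RB\|\zv\|_2,\qquad r\in[t].
\]
As $2B\le1$, it follows that $R^2\le\|\zv\|_2^2+R\|\zv\|_2$, and so
$R\le2\|\zv\|_2$. The case $r=t$ now gives
\begin{equation}\label{eq:int}
 |F(\zv)|\le4B\|\zv\|_2^2\qquad\text{for all }\zv\in\mathcal Z .
\end{equation}

\smallskip
\noindent{\bf 3})\,\emph{Real vectors.}
By homogeneity we may assume $\|\vv\|_1=n$. Let $\zv$ be the sum of $n$ independent
random vectors, each equal to $\operatorname{sign}(v_k)\mathbf e_k$ with
probability $|v_k|/n$. Then $\zv\in\mathcal Z$ and
\[
 \E\,\zv\zv^\transp=\big(1-\tfrac1n\big)\vv\vv^\transp
 +\operatorname{diag}(|v_1|,\dots,|v_K|).
\]
Since $F$ has no diagonal terms, \eqref{eq:int} gives
\[
 \big(1-\tfrac1n\big)|F(\vv)|=|\E F(\zv)|\le4B\,\E\|\zv\|_2^2
 =4B\Big(\big(1-\tfrac1n\big)\|\vv\|_2^2+n\Big).
\]
Dividing by $1-\frac1n$ proves \eqref{eq:iso}. \hfill$\blacksquare$

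\subsection{Proof of the NNLS Guarantee, Theorem~\ref{thm:main}}\label{app:main}
By Lemma~\ref{lem:mom}, condition \eqref{eq:psi} holds with $\beta=6/\sqrt m$. Take
$u=\sqrt m/100$ and $n=1+\lceil4s/\delta^2\rceil$. Then $s\le n\le6s/\delta^2$, so
\eqref{eq:cond} gives
\[
 \sqrt n\,\big(6+\log_+(K_c/n)\big)\le15\,\delta^{-1}\sqrt s\,\log(eK_c/s)
 \le\sqrt m/100 .
\]
Thus $4B\le\frac12$. By Theorem~\ref{thm:iso}, with the stated probability every
$\vv\in\R^{K_c}$ satisfies
$\|\vv\|_2^2\le2\|\Phi\vv\|_\fro^2+\delta^2\|\vv\|_1^2/(4s)$, and therefore
\begin{equation}\label{eq:low}
 2\sqrt s\,\|\vv\|_2\le3\sqrt s\,\|\Phi\vv\|_\fro+\delta\|\vv\|_1 .
\end{equation}

Now let $\vv=\gam^*-\gam^\circ$. The residual in \eqref{eq:nnls} has norm
$\|\dv\|_2$ at $\gam^\circ$ and no larger norm at $\gam^*$. Hence
$\|\mathcal A(\vv)\|_\fro\le2\|\dv\|_2$, and \eqref{eq:split} gives
\begin{equation}\label{eq:res}
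 \|\Phi\vv\|_\fro\le\frac{2\|\dv\|_2}{\sqrt m},\qquad
 \sum_kv_k\le\frac{2\|\dv\|_2}{\sqrt{D_c}} .
\end{equation}
Write $|v_k|=v_k+2v_k^-$ with $v_k^-=\max\{-v_k,0\}$. Over the positions of the $s$
largest entries of $\gam^\circ$, the $v_k^-$ sum to at most $\sqrt s\,\|\vv\|_2$. At
the other positions we use $v_k^-\le\gamma_k^\circ$, which holds because
$\gamma_k^*\ge0$. Consequently,
\[
 \|\vv\|_1\le T:=\frac{2\|\dv\|_2}{\sqrt{D_c}}+2\sigma_s(\gam^\circ)_1
 +2\sqrt s\,\|\vv\|_2 .
\]
By \eqref{eq:low} and \eqref{eq:res}, the last term of $T$ is at most
$6\sqrt{s/m}\,\|\dv\|_2+\delta T$. Thus
\[
 T\le\frac2{1-\delta}\left[\sigma_s(\gam^\circ)_1
 +\Big(\frac1{\sqrt{D_c}}+\frac{3\sqrt s}{\sqrt m}\Big)\|\dv\|_2\right].
\]
Finally, $\|\vv\|_1\le T$ and $\|\vv\|_2\le T/\sqrt s$, so H\"older's inequality
gives $\|\vv\|_p\le\|\vv\|_1^{2/p-1}\|\vv\|_2^{2-2/p}\le s^{1/p-1}T$. This is
\eqref{eq:main}. \hfill$\blacksquare$

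\section{Necessity of the Term $\sqrt{D_c/s}$}\label{app:ex}
The two examples below justify Remark~\ref{rem:small} and are not used in the
proofs above. We fix $\delta$ and arbitrary constants in \eqref{eq:cond} and
\eqref{eq:printed}, and let $D_c\to\infty$. In both examples we choose $\gam^\circ$
with $\sigma_s(\gam^\circ)_1=0$ and a vector $\gam^*\ge0$, and set
$\widehat\Sig=\mathcal A(\gam^*)+\sigma^2\Id$. Then $\gam^*$ is a minimizer in
\eqref{eq:nnls}, and $\|\dv\|_2^2$ is given by \eqref{eq:split} with
$\vv=\gam^*-\gam^\circ$.

\smallskip
\noindent{\bf 1})\,\emph{Any pilots obeying \eqref{eq:model}, any $s=o(D_c)$, and $p=1$.}
Let $K_c=D_c^2$, so that \eqref{eq:cond} holds for large $D_c$. Take $\gam^\circ=0$
and $\gamma_k^*=1/K_c$ for all $k$. The $\ell_1$-error is $1$, and comparing traces
shows that it is $1$ for every minimizer. Since $\E\|\Phi\gam^*\|_\fro^2=1/K_c$,
Markov's inequality gives $\|\dv\|_2^2\le2D_c$ with probability at least $1-1/D_c$.
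The right side of \eqref{eq:printed} is then $O(\sqrt{s/D_c})$, which tends to zero.
The right side of \eqref{eq:main} is $O(1)$, so \eqref{eq:main} is attained up to a
constant factor.

\smallskip
\noindent{\bf 2})\,\emph{Random signs, $s=1$, and any $p\in[1,2]$.}
Let $K_c=\lfloor e^{\kappa D_c}\rfloor$, with $\kappa>0$ so small that
\eqref{eq:cond} holds for large $D_c$. Let $r$ be an integer with the parity of $D_c$
and $|r-\theta D_c|\le1$. For a small enough fixed $\theta>0$, large $D_c$ and
$k\ge2$, Stirling's formula gives
\[
 \mathbb P\big(\av_1^\transp\av_k=r\,\big|\,\av_1\big)
 =2^{-D_c}\binom{D_c}{(D_c+r)/2}\ge e^{-\kappa D_c/2}.
\]
So, with probability tending to one, at least $D_c^2$ indices $k\ge2$ have
$\av_1^\transp\av_k=r$. Let $\mathcal T$ consist of the first $D_c^2$ of them. Given
$\av_1$ and $\mathcal T$, the vectors $(a_{1,i}a_{k,i})_i$, $k\in\mathcal T$, are
independent and uniform among the sign vectors with sum $r$. Hence these $\Xm_k$ have
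conditional mean $\mu\Xm_1$, where $\mu=(r^2-D_c)/m\to\theta^2$. Take
\[
 \gam^\circ=\mathbf e_1,\qquad
 \gam^*=\frac1{\mu D_c^2}\sum_{k\in\mathcal T}\mathbf e_k .
\]
Then $\|\gam^\circ-\gam^*\|_p\ge1$. Conditionally, $\Phi(\gam^*-\gam^\circ)$ is
centered with mean square norm at most $(\mu D_c)^{-2}$, so
$\E\|\dv\|_2^2\le(1+D_c)/\mu^2$. The right side of \eqref{eq:printed} therefore tends
to zero in probability.

\end{document}
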